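\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\F{{\mathcal F}}
\def\HH{{\mathcal H}}
\def\bd{{\partial\Omega}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newenvironment{Proof}[1][Proof]{\par\medskip\noindent{\em #1.} \rm}{\hfill$\square$\par\medbreak}

\title{\bf Fractional diffusion-wave equation:\\
optimal hidden regularity on Lipschitz domains,\\
uniformly in the order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

We study the boundary flux of the solutions of
\begin{equation}\label{eq:pb}
\begin{cases}
\partial_t^\alpha u=\dv(a\nabla u) &\text{in } (0,T)\times\Omega,\\
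u=0 &\text{on } \Sigma:=(0,T)\times\bd,\\
u(0,\cdot)=u_0,\quad u_t(0,\cdot)=u_1 &\text{in }\Omega .
\end{cases}
\end{equation}
For $1<\alpha<2$ the time derivative is that of Caputo,
\[
\partial_t^\alpha f(t)=\frac1{\Gamma(2-\alpha)}\int_0^t(t-\tau)^{1-\alpha}f''(\tau)\,d\tau ,
\]
and for $\alpha=2$ it is the ordinary second derivative. The set $\Omega\subset\R^N$ is a bounded Lipschitz domain. The matrix $a(x)$ is real, symmetric, bounded, measurable and uniformly positive definite, and $\partial_\nu u=a\nabla u\cdot\nu$ is the conormal derivative.

Let $A=-\dv(a\nabla\,\cdot\,)$ with Dirichlet conditions, and let $\F$ be the set of finite linear combinations of its eigenfunctions. We write $P_0$ for the spectral projection of $A$ on $(0,K)$ and $P_k$, $k\ge1$, for that on $[K^k,K^{k+1})$. The number $K=K(\Omega,a)\ge2$ is fixed in Lemma \ref{le:one}. The data will be measured by means of the exponents
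\[
\theta_0=\frac34-\frac1{2\alpha},\qquad \theta_1=\frac34-\frac3{2\alpha}
\]
and of the spaces $Y^\theta$ with norm
\begin{equation}\label{eq:Y}
\|v\|_{Y^\theta}^2=\sum_{j\ge0}K^{2j(\theta+\frac14)}\Big(\sum_{k\ge j}K^{-\frac k4}\|P_kv\|_{L^2(\Omega)}\Big)^2 .
\end{equation}
The space $Y^{\theta_1}$ changes its nature at $\alpha=\frac32$. For $\alpha>\frac32$ it is $D(A^{\theta_1})$. For all $\alpha<\frac32$ it is one and the same space of Besov type, defined by $\sum_kK^{-k/4}\|P_kv\|_{L^2(\Omega)}<\infty$. Our results are as follows.

\begin{theorem}\label{th:main}
Let $a$ be Lipschitz continuous and $T>0$. There is a constant $C=C(\Omega,a,T)$, independent of $\alpha$, such that for all $\alpha\in(1,2]$, $u_0\in D(A^{\theta_0})$ and $u_1\in Y^{\theta_1}$ the weak solution of \eqref{eq:pb} satisfies $\partial_\nu u\in L^2(\Sigma)$ and
\begin{equation}\label{eq:main}
\int_0^T\!\!\int_\bd|\partial_\nu u|^2\,d\sigma dt\le C\big(\|u_0\|_{D(A^{\theta_0})}^2+\|u_1\|_{Y^{\theta_1}}^2\big).
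\end{equation}
\end{theorem}

On every domain and for every order, the right-hand side is, up to a constant, the smallest possible bound in terms of the numbers $\|P_ku_i\|_{L^2(\Omega)}$.

\begin{theorem}\label{th:opt}
Let $a$ be Lipschitz continuous and $T>0$. There is $c=c(\Omega,a,T)>0$ with the following property. Given $\alpha\in(1,2]$ and $v_0,v_1\in\F$, there are $u_0,u_1\in\F$ with $\|P_ku_i\|_{L^2(\Omega)}=\|P_kv_i\|_{L^2(\Omega)}$ for all $k$ and $i$, such that
\begin{equation}\label{eq:opt}
\int_0^T\Big|\int_\bd\partial_\nu u\,d\sigma\Big|^2dt\ge c\big(\|u_0\|_{D(A^{\theta_0})}^2+\|u_1\|_{Y^{\theta_1}}^2\big).
\end{equation}
In particular, an estimate $\|\partial_\nu u\|_{L^2(\Sigma)}\le C(\|u_0\|_{D(A^{\eta_0})}+\|u_1\|_{D(A^{\eta_1})})$ holds if and only if
\[
\eta_0\ge\theta_0,\qquad \eta_1\ge\theta_1\qquad\text{and}\qquad\eta_1>-\tfrac14 .
\]
\end{theorem}

For data of finite energy the flux is better than square integrable.

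\begin{theorem}\label{th:energy}
Let $a$ be Lipschitz continuous and $1<\alpha<2$. For all $u_0\in H^1_0(\Omega)$ and $u_1\in L^2(\Omega)$,
\[
\partial_\nu u\in H^{\frac{2-\alpha}4}(0,T;L^2(\bd))\subset L^{\frac4\alpha}(0,T;L^2(\bd)),
\]
with continuous dependence on the data. Neither $\frac{2-\alpha}4$ nor $\frac4\alpha$ can be increased, whatever the domain. As $\alpha\to2$ with the data fixed, $\partial_\nu u$ converges strongly in $L^2(\Sigma)$ to the conormal derivative of the solution of the wave equation.
\end{theorem}

Finally, we determine the measurable coefficients for which \eqref{eq:main} remains true.

\begin{theorem}\label{th:rough}
Let $N\ge2$, $1<\alpha<2$, $T>0$, and assume no continuity of $a$. Then \eqref{eq:main} holds for all $u_0\in D(A^{\theta_0})$ and $u_1\in Y^{\theta_1}$, with a constant that may depend on $\alpha$, if and only if the $L^2$ Dirichlet problem for $\dv(a\nabla v)=0$ is solvable in $\Omega$ (Definition \ref{de:D2}).
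\end{theorem}

The closest earlier result is due to Loreti and Sforza \cite[Theorem 1.2]{LS1}. For the Laplacian on a $C^2$ domain and a fixed $\alpha<2$, they bound $\|\partial_\nu u\|_{L^2(\Sigma)}$ by the norm of the data in $H^1_0(\Omega)\times L^2(\Omega)$. Theorem \ref{th:main} strictly extends this, since $\theta_0<\frac12$ and $\theta_1<0$. At $\alpha=2$ it becomes the classical inequality for the wave equation, see \cite{LLT}, which is also an ingredient of our proof. The later result of Loreti and Sforza on Riemann--Liouville equations \cite{LS2} is improved in Remark \ref{re:RL}.

The shifts $\frac1{2\alpha}$ and $\frac3{2\alpha}$ are familiar from the regularity theory of Zacher \cite{Za} and of Kian and Yamamoto \cite{KY}. On a smooth domain and for fixed $\alpha<2$, the estimates with $\eta_0>\theta_0$ and $\eta_1>\max\{\theta_1,-\frac14\}$ follow from this smoothing and the trace theorem, and real interpolation reaches $\eta_0=\theta_0$. We claim no novelty for those cases. That route gives no uniform constant, because the smoothing disappears at $\alpha=2$. Carleson measures were applied to Volterra equations with scalar inputs in \cite{HJPP}. Haak and Jacob \cite{HJ} transfer observation estimates from a semigroup to Volterra equations, in a range corresponding to $\alpha<1$, and give a general resolvent criterion with a logarithmic loss. Lemma \ref{le:curve} is in the spirit of these two papers, but it starts from the wave equation and is applied to one spectral block at a time. Solvability of the Dirichlet problem is characterized through other estimates for the Poisson problem in \cite{MPT}.

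\section{Preliminaries}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\|\cdot\|_\bd$ for the norm of $L^2(\bd)$. Functions are real valued, except for Laplace transforms. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $\Omega$, $a$ and $T$.

Let $\{e_n\}$ be an orthonormal basis of $L^2(\Omega)$ with $Ae_n=\lambda_ne_n$ and $0<\lambda_1\le\lambda_2\le\dots$. For $\theta\in\R$, $D(A^\theta)$ is the completion of $\F$ in the norm $\|A^\theta v\|$. Thus $D(A^{1/2})=H^1_0(\Omega)$. The spectral projection on $[\lambda,\infty)$ is denoted by $Q_\lambda$. On the range of $P_k$ the spectrum of $A$ lies between $\min\{1,\lambda_1\}K^k$ and $K^{k+1}$. Hence
\begin{equation}\label{eq:blocks}
\|v\|_{D(A^\theta)}^2\sim\sum_{k\ge0}K^{2k\theta}\|P_kv\|^2,
\end{equation}
uniformly for $\theta$ in bounded sets. Our choice of $K$ will ensure that $P_k\ne0$ for all $k$. We put
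\[
R_j(v)=\sum_{k\ge j}K^{-k/4}\|P_kv\|,
\]
and let $Y^\theta$ be the space of all $v\in D(A^{-1/4})$ for which \eqref{eq:Y} is finite. The norm \eqref{eq:Y} is nondecreasing in $\theta$. By dominated convergence, $\sum_{k\le n}P_kv\to v$ in $Y^\theta$ for every $v\in Y^\theta$.

\begin{lemma}\label{le:Y}
\begin{itemize}
\item[(i)] If $\theta>-\frac14$, then $Y^\theta=D(A^\theta)$. The norms are equivalent, uniformly for $\theta\in[0,1]$.
\item[(ii)] If $\theta<-\frac14$, then $\|v\|_{Y^\theta}\sim R_0(v)$.
\item[(iii)] An inequality $\|v\|_{Y^\theta}\le C_{\theta,\eta}\|v\|_{D(A^\eta)}$ holds on $\F$ if and only if $\eta\ge\theta$ and $\eta>-\frac14$.
\end{itemize}
\end{lemma}

\begin{Proof}
We have
\[
K^{j\theta}\|P_jv\|\le K^{j(\theta+\frac14)}R_j(v)=\sum_{k\ge j}K^{-(k-j)(\theta+\frac14)}K^{k\theta}\|P_kv\|,
\]
so (i) follows from Young's inequality and \eqref{eq:blocks}. Part (ii) follows from $R_j(v)\le R_0(v)\le\|v\|_{Y^\theta}$. The conditions in (iii) are sufficient by (i) and monotonicity. Conversely, the choice $v=P_kv$ with $k\to\infty$ gives $\eta\ge\theta$. The bound $R_0(v)\le C_{\theta,\eta}\|v\|_{D(A^\eta)}$ forces the sequence $K^{-k(\eta+1/4)}$ to be square summable, so $\eta>-\frac14$.
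\end{Proof}

We denote the Laplace transform by $\widehat g(z)=\int_0^\infty e^{-zt}g(t)\,dt$. The next statement is Carleson's embedding theorem \cite[Chapter II]{Ga} combined with the Paley--Wiener theorem. The vector valued case follows by summing over coordinates.

\begin{theorem}\label{th:carl}
Let $\mu$ be a positive Borel measure on $\{\re z>0\}$ such that $\mu(\{0<\re z<\ell,\ y<\im z<y+\ell\})\le M\ell$ for all $y\in\R$ and $\ell>0$. If $H$ is a separable Hilbert space, then
\[
\int\|\widehat g\|_H^2\,d\mu\le C_0M\int_0^\infty\|g\|_H^2\,dt,\qquad g\in L^2(0,\infty;H),
\]
where $C_0$ is an absolute constant.
\end{theorem}

Let $I^\gamma$ be the Riemann--Liouville integral, that is, convolution with $t^{\gamma-1}/\Gamma(\gamma)$. For $0<\gamma<\frac12$ it is an isomorphism of $L^2(0,T;H)$ onto $H^\gamma(0,T;H)$, see \cite[Theorem 2.1]{GLY} and \cite[Section 2]{LS1}.

For $1<\alpha\le2$ and $\beta>0$ set
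\[
E_{\alpha,\beta}(z)=\sum_{k\ge0}\frac{z^k}{\Gamma(\alpha k+\beta)},\qquad
S_\beta(t)=t^{\beta-1}E_{\alpha,\beta}(-t^\alpha A).
\]
We use the following standard facts, see \cite[Chapter 1]{Po}. For $v\in\F$ the function $S_\beta(t)v$ grows at most polynomially as $t\to\infty$, and
\begin{equation}\label{eq:lap}
\widehat{S_\beta v}(z)=z^{\alpha-\beta}(z^\alpha+A)^{-1}v\quad(\re z>0),\qquad I^\gamma S_\beta v=S_{\beta+\gamma}v .
\end{equation}
If $\alpha<2$, then $|E_{\alpha,\beta}(-x)|\le C_{\alpha,\beta}/(1+x)$ for $x\ge0$. Moreover, since $\Gamma\ge1$ on $[2,\infty)$,
\begin{equation}\label{eq:small}
E_{\alpha,\beta}(-x)\ge1-\frac{x}{1-x}\ge\frac12\qquad\text{for }0\le x\le\frac13,\quad\beta\in\{1,2\}.
\end{equation}

For $w\in D(A)$ the conormal derivative $\partial_\nu w\in H^{-1/2}(\bd)$ is defined by Green's formula
\begin{equation}\label{eq:green}
\langle\partial_\nu w,\varphi\rangle_\bd=\int_\Omega a\nabla w\cdot\nabla\varphi\,dx-\langle Aw,\varphi\rangle,\qquad\varphi\in H^1(\Omega).
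\end{equation}
Solutions are understood through the eigenfunction expansion used in \cite{SY,LS1}.

\begin{definition}\label{de:sol}
For $u_0\in L^2(\Omega)$ and $u_1\in D(A^{-1/\alpha})$, the weak solution of \eqref{eq:pb} is the function $u=S_1u_0+S_2u_1\in C([0,T];L^2(\Omega))$. We say that $\partial_\nu u\in L^2(\Sigma)$ if the functions $\partial_\nu\sum_{k\le n}P_ku$ belong to $L^2(\Sigma)$ and converge there as $n\to\infty$. Their limit is denoted by $\partial_\nu u$.
\end{definition}

The map $\partial_\nu:D(A)\to H^{-1/2}(\bd)$ is continuous. So this limit agrees with \eqref{eq:green} whenever $u(t)\in D(A)$ for almost every $t$, for instance when $\alpha<2$ and $u_0,u_1\in L^2(\Omega)$.

Let $\delta(x)=\operatorname{dist}(x,\bd)$ and $\Omega_r=\{x\in\Omega:\delta(x)<r\}$. As $\Omega$ is Lipschitz, $|\Omega_r|\le Cr$ for all $r>0$ and $|\Omega_r|\ge cr$ for $r\le1$. Hardy's inequality $\|w/\delta\|\le C\|\nabla w\|$ gives
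\begin{equation}\label{eq:hardy}
\|w\|_{L^2(\Omega_r)}\le Cr\|A^{1/2}w\|,\qquad w\in H^1_0(\Omega),\ r>0.
\end{equation}

The rest of this section is needed only for Theorem \ref{th:rough}. Let $N\ge2$. For $g\in C(\bd)$ let $\HH g(x)=\int_\bd g\,d\omega^x$ be the solution of $\dv(a\nabla v)=0$ with boundary values $g$, where $\omega^x$ is the elliptic measure. For Lipschitz $g$ this is the variational solution in $H^1(\Omega)$. Fix a large aperture $\kappa\ge2$, and put $v^*(\xi)=\sup\{|v(x)|:x\in\Omega,\ |x-\xi|<\kappa\delta(x)\}$ for $\xi\in\bd$.

\begin{definition}\label{de:D2}
The $L^2$ Dirichlet problem is solvable if $\|(\HH g)^*\|_\bd\le C\|g\|_\bd$ for all $g\in C(\bd)$.
\end{definition}

For the two facts below see \cite{CFMS} and \cite[Section 1.3 and Theorem 1.7.3]{Ke}.

\begin{theorem}\label{th:ell}
Fix $x_0\in\Omega$ and put $\omega=\omega^{x_0}$. Let $\Lambda=\bd\cap B(\xi,r)$ range over the surface balls with $\xi\in\bd$ and $r<r_0$, where $r_0$ is small enough.
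\begin{itemize}
\item[(i)] For each $\Lambda$ there is $x_\Lambda\in\Omega$ with $\delta(x_\Lambda)\sim r$ such that $\omega^{x_\Lambda}(E)\sim\omega(E)/\omega(\Lambda)$ for all Borel sets $E\subset\Lambda$. The constants do not depend on $\Lambda$ or $E$.
\item[(ii)] The $L^2$ Dirichlet problem is solvable if and only if $d\omega=\rho\,d\sigma$ with $\int_\Lambda\rho^2d\sigma\le Cr^{1-N}\omega(\Lambda)^2$ for all $\Lambda$.
\end{itemize}
\end{theorem}

\section{Regularity for functions with localized spectrum}

This section concerns the stationary estimate
\begin{equation}\label{eq:B}
\partial_\nu P_kw\in L^2(\bd),\qquad\|\partial_\nu P_kw\|_\bd\le CK^{3k/4}\|P_kw\|\qquad(w\in L^2(\Omega),\ k\ge0).
\end{equation}
For the Laplacian, bounds of this kind for eigenfunctions and spectral clusters can be found in \cite{HT,BH,Xu}. We first show that the spectral tail of a solution of the elliptic equation measures its mass near the boundary. The coefficients are only measurable unless we say otherwise.

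\begin{lemma}\label{le:layer}
Let $v\in H^1(\Omega)$ satisfy $\dv(a\nabla v)=0$, and put
\[
M(v)=\sup_{r>0}r^{-1/2}\|v\|_{L^2(\Omega_r)},\qquad M'(v)=\sup_{\lambda>0}\lambda^{1/4}\|Q_\lambda v\|.
\]
Then $cM(v)\le M'(v)\le CM(v)$, and
\begin{equation}\label{eq:layer}
\|v\|_{L^2(\Omega_r)}\le\|Q_\lambda v\|+Cr\lambda^{1/4}M'(v)\qquad(r,\lambda>0).
\end{equation}
\end{lemma}

\begin{Proof}
Let $\chi=\min\{1,\delta/r\}$. Both $\chi v$ and $\chi^2v$ belong to $H^1_0(\Omega)$. Testing the equation with $\chi^2v$ gives
\[
\|A^{1/2}(\chi v)\|^2=\int_\Omega v^2\,a\nabla\chi\cdot\nabla\chi\,dx\le Cr^{-2}\|v\|_{L^2(\Omega_r)}^2 .
\]
With $r=\lambda^{-1/2}$ we obtain
\[
\|Q_\lambda v\|\le\|(1-\chi)v\|+\lambda^{-1/2}\|A^{1/2}(\chi v)\|\le C\|v\|_{L^2(\Omega_r)}\le C\lambda^{-1/4}M(v).
\]
In the other direction,
\[
\|A^{1/2}(v-Q_\lambda v)\|^2=\sum_{\lambda_n<\lambda}\lambda_n\langle v,e_n\rangle^2\le\int_0^\lambda\|Q_sv\|^2ds\le2\lambda^{1/2}M'(v)^2 .
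\]
Applying \eqref{eq:hardy} to $v-Q_\lambda v$ we get \eqref{eq:layer}. The choice $\lambda=r^{-2}$ then gives $M(v)\le CM'(v)$.
\end{Proof}

\begin{lemma}\label{le:one}
One can choose $K=K(\Omega,a)\ge2$ so that the constant function $1$ satisfies $\|P_k1\|\ge cK^{-k/4}$ for every $k\ge0$.
\end{lemma}

\begin{Proof}
The constants in Lemma \ref{le:layer} do not involve $K$. Since $M(1)<\infty$, we have $\|Q_\lambda1\|\le C_1\lambda^{-1/4}$. For $\lambda\ge1$ and $0<\varepsilon\le1$, inequality \eqref{eq:layer} with $r=\varepsilon\lambda^{-1/2}$ gives
\[
\|Q_\lambda1\|\ge(c\,\varepsilon^{1/2}-C\varepsilon)\lambda^{-1/4}.
\]
Fixing $\varepsilon$ small, we get $\|Q_\lambda1\|\ge c_1\lambda^{-1/4}$ for $\lambda\ge1$. Therefore
\[
\|P_k1\|^2\ge\|Q_{K^k}1\|^2-\|Q_{K^{k+1}}1\|^2\ge(c_1^2-C_1^2K^{-1/2})K^{-k/2},
\]
and it suffices to take $K=4(C_1/c_1)^4$.
\end{Proof}

The next lemma is the inequality of Rellich and Ne\v cas. We include a proof because $D(A)$ need not be contained in $H^2(\Omega)$, and because we need the first term on the right with its sign.

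\begin{lemma}\label{le:rellich}
Let $a$ be Lipschitz continuous. There is a smooth vector field $h$ on $\R^N$ such that every $w\in D(A)$ satisfies $\partial_\nu w\in L^2(\bd)$ and
\begin{equation}\label{eq:rellich}
c\|\partial_\nu w\|_\bd^2\le-2\langle Aw,h\cdot\nabla w\rangle+C\|\nabla w\|^2 .
\end{equation}
In particular, \eqref{eq:B} holds.
\end{lemma}

\begin{Proof}
There are smooth domains $G_m\subset\Omega$ exhausting $\Omega$ and a smooth field $h$ such that $h\cdot\nu\ge1$ on $\partial G_m$ for all $m$, see \cite[Theorem 1.12]{Ve}. (For $N=1$ this is obvious.) Put $f=Aw$. Let $w_m\in H^2(G_m)\cap H^1_0(G_m)$ solve $-\dv(a\nabla w_m)=f$ in $G_m$, and extend it by zero. Then $w_m$ is the projection of $w$ onto $H^1_0(G_m)$ for the energy inner product, so $w_m\to w$ in $H^1_0(\Omega)$.

Multiply the equation by $2h\cdot\nabla w_m$ and integrate by parts. Since $\nabla w_m$ is normal to $\partial G_m$, we find
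\begin{multline*}
\int_{\partial G_m}\frac{h\cdot\nu}{a\nu\cdot\nu}\,|a\nabla w_m\cdot\nu|^2d\sigma=-2\int_{G_m}f\,h\cdot\nabla w_m\,dx\\
+\sum_{i,j}\int_{G_m}\big[2a_{ij}\,\partial_jw_m\,(\partial_ih\cdot\nabla w_m)-\dv(a_{ij}h)\,\partial_iw_m\partial_jw_m\big]dx .
\end{multline*}
Thus $\limsup_m\int_{\partial G_m}|a\nabla w_m\cdot\nu|^2d\sigma\le CJ$, where $J$ is the right-hand side of \eqref{eq:rellich}. For $\varphi\in C^1(\R^N)$ we have
\begin{gather*}
\int_{\partial G_m}(a\nabla w_m\cdot\nu)\varphi\,d\sigma=\int_{G_m}(a\nabla w_m\cdot\nabla\varphi-f\varphi)\,dx\longrightarrow\langle\partial_\nu w,\varphi\rangle_\bd,\\
\int_{\partial G_m}\varphi^2d\sigma\le\int_{G_m}\dv(\varphi^2h)\,dx\longrightarrow\int_\bd\varphi^2\,h\cdot\nu\,d\sigma\le C\|\varphi\|_\bd^2 .
\end{gather*}
Hence $|\langle\partial_\nu w,\varphi\rangle_\bd|^2\le CJ\|\varphi\|_\bd^2$, and \eqref{eq:rellich} follows by density. If $w=P_kw$, then $\|Aw\|\le CK^k\|w\|$ and $\|\nabla w\|\le CK^{k/2}\|w\|$, which gives \eqref{eq:B}.
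\end{Proof}

\begin{theorem}\label{th:BD}
Let $N\ge2$. Then \eqref{eq:B} holds if and only if the $L^2$ Dirichlet problem is solvable.
\end{theorem}

\begin{Proof}
Let $g$ be Lipschitz on $\bd$ and $w=P_kw$. Take $\varphi=\HH g$ in \eqref{eq:green}. The integral vanishes because $w\in H^1_0(\Omega)$, so
\[
\langle\partial_\nu w,g\rangle_\bd=-\langle Aw,P_k\HH g\rangle .
\]
The operator $A$ is a bijection of the range of $P_k$, on which $\|Aw\|\sim K^k\|w\|$. Lipschitz functions are dense in $H^{1/2}(\bd)$ and in $L^2(\bd)$. By duality, \eqref{eq:B} is therefore equivalent to $\|P_k\HH g\|\le CK^{-k/4}\|g\|_\bd$ for all $k$ and $g$. Summing a geometric series, we see that this is equivalent to $M'(\HH g)\le C\|g\|_\bd$. By Lemma \ref{le:layer}, \eqref{eq:B} is thus equivalent to
\begin{equation}\label{eq:strip}
\int_{\Omega_r}|\HH g|^2dx\le Cr\|g\|_\bd^2\qquad(r>0,\ g\text{ Lipschitz}).
\end{equation}

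Suppose that the Dirichlet problem is solvable, and let $v=\HH g$. For $x\in\Omega$ the set $\Lambda_x=\bd\cap B(x,2\delta(x))$ has measure at least $c\,\delta(x)^{N-1}$, and $|v(x)|\le v^*$ on it. So
\[
|v(x)|^2\le C\delta(x)^{1-N}\int_{\Lambda_x}(v^*)^2d\sigma\le C\int_{\Lambda_x}|x-\xi|^{1-N}v^*(\xi)^2d\sigma(\xi).
\]
Integrate over $\Omega_r$ and use $\int_{B(\xi,2r)}|x-\xi|^{1-N}dx=Cr$. This gives \eqref{eq:strip}.

Conversely, assume \eqref{eq:strip}. The De Giorgi--Moser local bound on the ball $B(x,\delta(x)/2)\subset\Omega_{2\delta(x)}$ yields
\[
\Big|\int_\bd g\,d\omega^x\Big|\le C\delta(x)^{-N/2}\|\HH g\|_{L^2(\Omega_{2\delta(x)})}\le C\delta(x)^{(1-N)/2}\|g\|_\bd .
\]
Hence $d\omega^x=\rho^xd\sigma$ with $\|\rho^x\|_\bd^2\le C\delta(x)^{1-N}$. By Theorem \ref{th:ell}(i), $\rho^{x_0}\le C\omega(\Lambda)\rho^{x_\Lambda}$ almost everywhere on $\Lambda$. The condition in Theorem \ref{th:ell}(ii) follows.
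\end{Proof}

\section{Hidden regularity results}

By \eqref{eq:lap} we have to estimate $\partial_\nu(z^\alpha+A)^{-1}$ along a vertical line. When $\alpha$ is close to $2$, the point $-z^\alpha$ passes close to the spectrum, and the pointwise resolvent bound is too weak. The following integrated bound replaces it.

\begin{lemma}\label{le:curve}
Let $a$ be Lipschitz continuous. For $1<\alpha\le2$ and $v\in\F$ we have, with $z=1+i\tau$,
\begin{equation}\label{eq:curve}
\int_\R|z|^{\frac\alpha2-1}\big\|\partial_\nu(z^\alpha+A)^{-1}v\big\|_\bd^2\,d\tau\le C\|v\|^2 .
\end{equation}
\end{lemma}

\begin{Proof}
We first recall the multiplier argument for the wave equation \cite{LLT}. The function $w(t)=A^{-1/2}\sin(tA^{1/2})v$ satisfies $w''=-Aw$ and $\|w'\|^2+\|A^{1/2}w\|^2=\|v\|^2$. Since $w'(t)\in H^1_0(\Omega)$,
\[
-2\langle Aw,h\cdot\nabla w\rangle=2\frac d{dt}\langle w',h\cdot\nabla w\rangle+\int_\Omega(\dv h)|w'|^2dx .
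\]
By \eqref{eq:rellich}, $\int_n^{n+1}\|\partial_\nu w\|_\bd^2dt\le C\|v\|^2$ for all $n\ge0$. So $g=e^{-t/2}\partial_\nu w$ satisfies
\[
\int_0^\infty\|g\|_\bd^2dt\le C\|v\|^2,\qquad\widehat g(\zeta-\tfrac12)=\partial_\nu(\zeta^2+A)^{-1}v\quad(\re\zeta>\tfrac12).
\]

Now consider the curve $\zeta(\tau)=z^{\alpha/2}$, for which $\zeta'=i\frac\alpha2z^{\frac\alpha2-1}$. The argument of $z^{\frac\alpha2-1}$ lies in $(-\frac\pi4,0]$ for $\tau\ge0$ and in $[0,\frac\pi4)$ for $\tau\le0$. Consequently
\[
\tau\re\zeta'(\tau)\ge0,\qquad|\zeta'(\tau)|\le\sqrt2\,\im\zeta'(\tau).
\]
The first inequality gives $\re\zeta\ge\zeta(0)=1$. By the second, the part of the curve in any horizontal strip of height $\ell$ has length at most $\sqrt2\,\ell$. So Theorem \ref{th:carl} applies to arc length on the curve $\zeta-\frac12$, with $M=\sqrt2$ for every $\alpha$. Since $\zeta^2=z^\alpha$ and $|\zeta'|\ge\frac12|z|^{\frac\alpha2-1}$, we obtain \eqref{eq:curve}.
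\end{Proof}

All our upper bounds are special cases of the next result.

\begin{theorem}\label{th:master}
Let $\frac12<\beta_0\le\beta\le2$ and $\theta=\theta(\beta):=\frac34-\frac{2\beta-1}{2\alpha}$. The estimate
\begin{equation}\label{eq:master}
\int_0^\infty e^{-2t}\|\partial_\nu S_\beta(t)v\|_\bd^2\,dt\le C\|v\|_{Y^\theta}^2,\qquad v\in\F,
\end{equation}
holds in each of the following cases:
\begin{itemize}
\item[(i)] $a$ is Lipschitz continuous and $1<\alpha\le2$, with $C=C(\Omega,a,\beta_0)$;
\item[(ii)] \eqref{eq:B} holds and $1<\alpha<2$, with $C=C(\Omega,a,\beta_0,\alpha)$.
\end{itemize}
\end{theorem}

\begin{Proof}
By Lemma \ref{le:rellich}, \eqref{eq:B} is available in both cases. With $z=1+i\tau$, put
\[
b_k=\|P_kv\|,\qquad F_k(\tau)=\big\|\partial_\nu(z^\alpha+A)^{-1}P_kv\big\|_\bd,\qquad J_j=\{\tau:K^j\le|z|^\alpha<K^{j+1}\}.
\]
The sets $J_j$, $j\ge0$, partition $\R$, and $|J_j|\le CK^{j/\alpha}$. We claim that
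\begin{equation}\label{eq:jk}
\|F_k\|_{L^2(J_j)}\le CK^{\frac j{2\alpha}+\frac{3k}4-\max\{j,k\}}\,b_k\qquad(j,k\ge0).
\end{equation}
Let $\tau\in J_j$, and let $\lambda$ be an eigenvalue of $A$ on the range of $P_k$. If $|j-k|\ge2$, then
\[
|z^\alpha+\lambda|\ge\big||z|^\alpha-\lambda\big|\ge\tfrac12K^{\max\{j,k\}},
\]
and \eqref{eq:jk} follows from \eqref{eq:B}. In case (ii) the same reasoning covers $|j-k|\le1$, because $|\arg z^\alpha|\le\frac{\pi\alpha}2$ implies $|z^\alpha+\lambda|\ge\cos(\frac{\pi\alpha}4)(|z|^\alpha+\lambda)$. In case (i) we apply Lemma \ref{le:curve} to $P_kv$ and obtain
\[
\|F_k\|_{L^2(J_j)}^2\le Cb_k^2\,\sup_{J_j}|z|^{1-\frac\alpha2}\le CK^{\frac j\alpha-\frac j2}b_k^2 .
\]
For $|j-k|\le1$ this is \eqref{eq:jk}, so the claim is proved.

By Plancherel's theorem and \eqref{eq:lap}, the left-hand side of \eqref{eq:master} is at most $\sum_jN_j^2$, where
\[
N_j=\sup_{J_j}|z|^{\alpha-\beta}\sum_k\|F_k\|_{L^2(J_j)} .
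\]
On $J_j$ we have $|z|^{\alpha-\beta}\le CK^{j(1-\beta/\alpha)}$, and $1-\frac\beta\alpha+\frac1{2\alpha}=\theta+\frac14$. Splitting the sum into $k\ge j$ and $k<j$, we deduce from \eqref{eq:jk} that
\[
N_j\le CK^{j(\theta+\frac14)}R_j(v)+C\sum_{k<j}K^{-(j-k)(\frac34-\theta)}K^{k\theta}b_k .
\]
The $\ell^2$ norm of the first term is $C\|v\|_{Y^\theta}$. Since $\frac34-\theta\ge\frac{2\beta_0-1}4>0$, Young's inequality bounds the $\ell^2$ norm of the second by $C(\sum_kK^{2k\theta}b_k^2)^{1/2}\le C\|v\|_{Y^\theta}$.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{th:main}]
We have $\theta(1)=\theta_0\in(\frac14,\frac12]$ and $\theta(2)=\theta_1$. For data in $\F$, \eqref{eq:main} follows from Theorem \ref{th:master}(i) with $\beta=1,2$ and Lemma \ref{le:Y}(i). For general data, the sums $\sum_{k\le n}P_ku_0$ and $\sum_{k\le n}P_ku_1$ converge in $D(A^{\theta_0})$ and $Y^{\theta_1}$ respectively. Hence the functions in Definition \ref{de:sol} form a Cauchy sequence in $L^2(\Sigma)$, and \eqref{eq:main} passes to the limit.
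\end{Proof}

\begin{Proof}[Proof of Theorem \ref{th:opt}]
The data will be built from the unit vectors $p_k=P_k1/\|P_k1\|$. Let $\beta\in\{1,2\}$ and $\theta=\theta(\beta)\in[-\frac34,\frac12]$. By \eqref{eq:green} with $\varphi=1$, for $v\in\F$ we have
\[
\Phi v(t):=-\int_\bd\partial_\nu S_\beta(t)v\,d\sigma=\langle AS_\beta(t)v,1\rangle .
\]
In particular, for $t,s>0$,
\[
\Phi p_k(t)=\|P_k1\|\,\langle AS_\beta(t)p_k,p_k\rangle,\qquad
\widehat{\Phi p_k}(s)=\|P_k1\|\,s^{\alpha-\beta}\langle A(s^\alpha+A)^{-1}p_k,p_k\rangle>0 .
\]
Lemma \ref{le:one} and \eqref{eq:small} then give
\begin{align}
\Phi p_k(t)&\ge cK^{3k/4}t^{\beta-1}&&\text{if }3K^{k+1}t^\alpha\le1,\label{eq:low1}\\
\widehat{\Phi p_k}(s)&\ge cK^{-k/4}s^{\alpha-\beta}&&\text{if }s^\alpha\le K^{k+1}.\label{eq:low2}
\end{align}

\emph{High frequencies.} Let $m\ge2$, and let $v=\sum_{k\ge m}b_kp_k$ be a finite sum with $b_k\ge0$. Put $s_j=K^{j/\alpha}$. The interval $[s_j,s_{j+1})$ has length at least $cK^{j/\alpha}$. On it, positivity and \eqref{eq:low2} yield $\widehat{\Phi v}(s)\ge cK^{j(1-\beta/\alpha)}R_j(v)$. Therefore
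\begin{equation}\label{eq:low3}
\int_{s_m}^\infty|\widehat{\Phi v}(s)|^2ds\ge c\sum_{j\ge m}K^{2j(\theta+\frac14)}R_j(v)^2\ge cK^{-m}\|v\|_{Y^\theta}^2 .
\end{equation}
For the last step, note that $2(\theta+\frac14)\ge-1$ and that $R_j(v)=R_m(v)$ for $j<m$. So the term of index $j<m$ in \eqref{eq:Y} is at most $K^{m-j}$ times the term of index $m$.

Next we split the integral defining $\widehat{\Phi v}$ at $t=T$. Theorem \ref{th:carl}, applied to Lebesgue measure on the positive real axis, shows that the part over $(0,T)$ has norm at most $C\|\Phi v\|_{L^2(0,T)}$ in $L^2(0,\infty)$. For $s\ge s_m\ge K^{m/2}\ge2$, the Cauchy--Schwarz inequality and \eqref{eq:master} give
\[
\Big|\int_T^\infty e^{-st}\Phi v(t)\,dt\Big|\le Ce^{-(s-1)T}\|v\|_{Y^\theta}.
\]
Combining these bounds with \eqref{eq:low3}, we get
\[
cK^{-m/2}\|v\|_{Y^\theta}\le C\|\Phi v\|_{L^2(0,T)}+C\exp(-TK^{m/2})\|v\|_{Y^\theta},
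\]
with constants independent of $m$ and $\alpha$. We fix $m=m(\Omega,a,T)$ so large that the last term is at most half of the left-hand side. Then
\begin{equation}\label{eq:low4}
\|v\|_{Y^\theta}\le C\|\Phi v\|_{L^2(0,T)} .
\end{equation}

\emph{Low frequencies.} For $k<m$ we have $\|p_k\|_{Y^\theta}\le C$. Using \eqref{eq:low1} for $t\le\min\{T,(3K^m)^{-1}\}$, we also have $\|\Phi p_k\|_{L^2(0,T)}\ge c$. So \eqref{eq:low4} holds for the multiples of each such $p_k$.

\emph{Choice of signs.} Consider the data
\[
u_i=\sum_k\varepsilon_{ik}\|P_kv_i\|\,p_k,\qquad\varepsilon_{ik}\in[-1,1],\quad i=0,1.
\]
The norm of $\int_\bd\partial_\nu u\,d\sigma$ in $L^2(0,T)$ is a convex function of the finitely many relevant parameters $\varepsilon_{ik}$. Its maximum $L$ is therefore attained at a point where every $\varepsilon_{ik}$ is $\pm1$. We choose the corresponding data, so that $\|P_ku_i\|=\|P_kv_i\|$.

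Split $\sum_k\|P_kv_i\|p_k$ into its first $m$ terms and the remainder. Each of these $m+1$ pieces, with the other datum equal to zero, arises from a choice $\varepsilon_{ik}\in\{0,1\}$. By \eqref{eq:low4} with $\beta=i+1$, its norm in $Y^{\theta_i}$ is at most $CL$. Hence $\|u_i\|_{Y^{\theta_i}}\le C(m+1)L$ for $i=0,1$. Together with Lemma \ref{le:Y}(i), this proves \eqref{eq:opt}.

Finally, by \eqref{eq:main}, \eqref{eq:opt} and \eqref{eq:blocks}, the estimate with exponents $\eta_0,\eta_1$ holds if and only if the norm of $D(A^{\eta_i})$ dominates that of $Y^{\theta_i}$ on $\F$ for $i=0,1$. Lemma \ref{le:Y}(iii) turns this into the stated conditions.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{th:energy}]
Let $\gamma=\frac{2-\alpha}4\in(0,\frac14)$. Then $\theta(1-\gamma)=\frac12$ and $\theta(2-\gamma)=\frac12-\frac1\alpha<0$. For data in $\F$, \eqref{eq:lap} gives
\[
\partial_\nu u=I^\gamma g,\qquad g=\partial_\nu(S_{1-\gamma}u_0+S_{2-\gamma}u_1).
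\]
By Theorem \ref{th:master}(i) with $\beta_0=\frac34$ and Lemma \ref{le:Y},
\[
\|g\|_{L^2(\Sigma)}\le C(\|u_0\|_{Y^{1/2}}+\|u_1\|_{Y^0})\le C(\|\nabla u_0\|+\|u_1\|).
\]
The mapping property of $I^\gamma$ and density give the bound in $H^\gamma(0,T;L^2(\bd))$. The inclusion in $L^{4/\alpha}(0,T;L^2(\bd))$ is Sobolev's embedding, since $\frac12-\gamma=\frac\alpha4$.

Suppose now that $2\le q<\infty$ and that $\partial_\nu u\in L^q(0,T;L^2(\bd))$ whenever $u_0\in H^1_0(\Omega)$ and $u_1=0$. By the closed graph theorem this norm is bounded by a constant times $\|\nabla u_0\|$. Take $u_0=p_k$ and use \eqref{eq:low1} with $\beta=1$. We find that $K^{k(\frac34-\frac1{q\alpha})}K^{-k/2}$ stays bounded as $k\to\infty$, so $q\le\frac4\alpha$. By Sobolev's embedding, $\gamma$ cannot be increased either.

For data in $\F$, the convergence as $\alpha\to2$ follows from the joint continuity of $E_{\alpha,\beta}(z)$ in $\alpha$ and $z$. By Theorem \ref{th:main}, the maps $(u_0,u_1)\mapsto\partial_\nu u$ from $H^1_0(\Omega)\times L^2(\Omega)$ to $L^2(\Sigma)$ are bounded uniformly in $\alpha$. The convergence therefore extends to all data by density.
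\end{Proof}

\begin{Proof}[Proof of Theorem \ref{th:rough}]
By Theorem \ref{th:BD} it suffices to show that \eqref{eq:main} is equivalent to \eqref{eq:B}. In this proof the constants may depend on $\alpha$. If \eqref{eq:B} holds, we repeat the proof of Theorem \ref{th:main}, using Theorem \ref{th:master}(ii).

Conversely, assume \eqref{eq:main}. The choice $(u_0,u_1)=(e_n,0)$ shows that $\partial_\nu e_n\in L^2(\bd)$. Put $t_k=\min\{T,(3K^{k+1})^{-1/\alpha}\}$. By \eqref{eq:small}, the eigenvalues of $t_k^{-1}\int_0^{t_k}S_1(t)\,dt$ on the range of $P_k$ are at least $\frac12$. So every $w=P_kw$ can be written as
\[
w=\frac1{t_k}\int_0^{t_k}S_1(t)v\,dt,\qquad v=P_kv,\quad\|v\|\le2\|w\| .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:main},
\[
\|\partial_\nu w\|_\bd\le t_k^{-1/2}\|\partial_\nu S_1v\|_{L^2(\Sigma)}\le CK^{\frac k{2\alpha}+k\theta_0}\|w\|=CK^{3k/4}\|w\| ,
\]
which is \eqref{eq:B}.
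\end{Proof}

\begin{remark}
The condition in Theorem \ref{th:rough} holds for many coefficients that are not Lipschitz continuous, see \cite[Chapter 2]{Ke}. It fails for the operators with singular elliptic measure constructed in \cite{CFK}. For those operators \eqref{eq:main} is false for every $\alpha\in(1,2)$.
\end{remark}

\begin{remark}\label{re:RL}
For $\frac32<\alpha<2$, the solution of the Riemann--Liouville problem studied in \cite{LS2} is $u=S_\alpha u_1+S_{\alpha-1}u_2$. There the bound for $\partial_\nu u$ in $L^2(\Sigma)$ is proved for the Laplacian on $C^2$ domains, assuming $u_1,\nabla u_2\in D(A^\mu)$ with $\frac{3(2-\alpha)}{4\alpha}<\mu<\frac14$. Theorem \ref{th:master} with $\beta=\alpha$ and $\beta=\alpha-1$ gives it on Lipschitz domains under the weaker assumptions
\[
u_1\in D\big(A^{\frac{2-\alpha}{4\alpha}}\big),\qquad u_2\in D\big(A^{\frac12+\frac{3(2-\alpha)}{4\alpha}}\big).
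\]
\end{remark}

\end{document}
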